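\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ar}{\mathfrak a}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\spt}{spt}

\title{On the Wente--Steffen area condition for $H$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma\subset\R^3$ be an oriented Jordan curve and let $a_\Gamma$ be the least area of a disk spanning it. By the
Wente--Steffen theorem, the Plateau problem with prescribed mean curvature $H\colon\R^3\to\R$ is solvable whenever
$a_\Gamma\sup H^2\le 2\pi/3$. The conjectured optimal constant is $\pi$, the value given by the circle. We disprove this.
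We give analytic curves close to a circle, and smooth functions $H$ with $a_\Gamma\sup H^2<\pi$, for which there is no
solution of any genus. For constant $H$, the same curves exclude every solution with area below any fixed bound
$M<6\pi$. This covers the class in which the Wente--Steffen solutions are found.

The proof is a quantitative boundary rigidity argument. The algebraic area and the length of the projected boundary
curve bound the tilt of the normal from above. An analysis on a boundary collar bounds it from below. The two bounds
agree to leading order and are incompatible at the next order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma\subset\R^3$ be a smooth oriented Jordan curve and let $H\colon\R^3\to\R$ be smooth and bounded. The Plateau
problem with prescribed mean curvature asks for a map $Y$ from the unit disk to $\R^3$ such that
\begin{equation}\label{eq:H}
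-\Delta Y=2H(Y)\,Y_x\wedge Y_y,\qquad |Y_x|=|Y_y|,\qquad Y_x\cdot Y_y=0,
\end{equation}
and whose boundary values parametrize $\Gamma$ with its given orientation.

There are two classical existence criteria. Hildebrandt \cite{Hi} solved the problem when $\Gamma$ lies in a ball of
radius $R$ and $R\sup|H|\le1$. This is sharp, since Heinz \cite{He69} showed that a circle of radius $R$ bounds no surface
of constant mean curvature greater than $1/R$. The second criterion, which also handles long thin curves, uses the
least area $a_\Gamma$ of a disk spanning $\Gamma$. It was introduced by Wente \cite{We} for constant $H$, and Steffen
\cite{St76} brought it to the form
\begin{equation}\label{eq:Steffen}
a_\Gamma\,\sup H^2\le \frac{2\pi}{3}
\end{equation}
for variable $H$. For constant $H$, Struwe \cite{Str86} enlarged this range by an amount depending on $\Gamma$.

Let $c_*$ be the supremum of the constants that can replace $2\pi/3$ in \eqref{eq:Steffen}. Heinz's example gives
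$c_*\le\pi$, and $\pi$ is the conjectured optimal value; see \cite{Str88,St99,BCG} for accounts of the problem. In other
words, among curves with a given spanning area, the circle should be the first to lose its $H$-surfaces. To our
knowledge, the bounds $2\pi/3\le c_*\le\pi$ have not been improved.

For an integer $k\ge2$ we set
\[
\eps=k^{-10},\qquad H_k=1-\tfrac38\,k\eps^2,
\]
\[
\Gamma_k(\theta)=\bigl((1+\eps\cos k\theta)\cos\theta,\ (1+\eps\cos k\theta)\sin\theta,\ \eps\cos k\theta\bigr),
\]
and we orient $\Gamma_k$ by increasing $\theta$. Our main result shows that the conjecture is false.

\begin{theorem}\label{thm:main}
Fix $M<6\pi$. For all sufficiently large $k$ one has $a_{\Gamma_k}H_k^2<\pi$, and the following statements hold.
\begin{enumerate}
\item[(i)] There is a smooth function $H\colon\R^3\to[0,H_k]$, equal to $H_k$ near $\Gamma_k$ and on the half-cylinder
$\{x_1^2+x_2^2\le1,\ x_3\ge0\}$, such that no $H$-surface of any genus spans $\Gamma_k$.
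\item[(ii)] No surface of constant mean curvature $H_k$, of any genus and of area at most $M$, spans $\Gamma_k$.
\end{enumerate}
In particular, $c_*<\pi$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(1)] Surfaces may have self-intersections and branch points, and no stability is assumed. In (i) there is no
restriction on the area.
\item[(2)] The curves $\Gamma_k$ are analytic and converge to the unit circle in $C^9$. So the circle is not extremal even
locally.
\item[(3)] The Wente--Steffen solution is a relative minimizer with area at most $5a_\Gamma$, which is close to $5\pi$
here. By (ii), their theorem does not extend to the constant $\pi$ for constant $H$ either. We do \emph{not} exclude
solutions with constant $H$ and area at least $6\pi$.
\item[(4)] As in Steffen's theorem, the orientation of the curve is part of the data. We make no claim about $\Gamma_k$
with the reversed orientation.
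\end{enumerate}
\end{remark}

A curve of length $L$ satisfies $a_\Gamma\le L^2/4\pi$. Thus the conjecture predicts existence for $L|H|\le2\pi$, whereas
\eqref{eq:Steffen} gives it only for $L|H|\le2\pi\sqrt{2/3}$. For constant $H$ this prediction is correct. We have not
found the following statement in the literature.

\begin{theorem}\label{thm:length}
Let $\Gamma$ be a smooth oriented Jordan curve of length $L$, and let $H$ be a constant with $L|H|\le2\pi$. Then $\Gamma$ is
spanned by an $H$-surface of disk type. The constant $2\pi$ is optimal.
\end{theorem}

The proof of Theorem~\ref{thm:main} resembles, in its first step, the scheme by which Guo, Huang, Huang, Lin and Wei \cite{GHHLW} solved
Br\'ezis' Open Problem~3.1. They project a boundary curve to the horizontal plane, compute its algebraic area exactly,
and compare area with length through a conservation law. The resulting inequalities are saturated, and saturation
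determines the normal derivative on the boundary. We work slightly away from saturation and keep the deficit. There
are two steps.

\smallskip
\noindent\textit{Step 1: boundary rigidity.}
Our conservation law is a weighted form of Heinz's flux formula \cite{He69}. Let $N$ be the normal of the surface, and let
$n$ and $d\ell$ be the normal and the arclength of the projected curve. The area--length comparison gives
\[
\int|N-n|^2\,d\ell\le\pi\eps^2\bigl(k^2+\tfrac32k\bigr).
\]

\smallskip
\noindent\textit{Step 2: analysis on a collar.}
This estimate identifies the limiting boundary force. It follows that, near $\Gamma_k$, the surface is a single graph over
the unit sphere. Since the boundary oscillates at high frequency, the $k$-th Fourier coefficient of $N_3$ can be read
off from this collar alone. We obtain
\[
\int N_3^2\,d\ell\ge\pi\eps^2\bigl(k^2+2k-o(k)\bigr),
\]
which contradicts Step 1.

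\smallskip
The density argument in Step 2 is modeled on Allard's treatment of boundaries lying on convex sets \cite{Al75}.
Theorem~\ref{thm:length} uses Bol's inequality, which L\'opez and Montiel \cite{LM} applied to constant mean curvature
disks. Such disks with exactly circular boundary were recently classified by Espinar \cite{Es} and by Maximo and Nunes
\cite{MN}; we do not use that classification.

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:curve} treats the projected
curve and defines $H$. Steps 1 and 2 occupy Sections~\ref{sec:rigidity} and~\ref{sec:collar}. The theorems are proved in
Section~\ref{sec:proof}, and Section~\ref{sec:further} lists what remains open. Appendix~\ref{app} contains two explicit
computations.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{$H$-surfaces and notation}

Let $\Sigma$ be a compact connected Riemann surface with one boundary component. An \emph{$H$-surface spanning $\Gamma$} is a
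map $Y\in C^0\cap W^{1,2}(\Sigma;\R^3)$ that is $C^2$ in the interior, satisfies \eqref{eq:H} in conformal charts, and maps
$\partial\Sigma$ onto $\Gamma$ weakly monotonically, preserving orientation. By Heinz's boundary regularity theory
\cite{He70}, $Y$ is smooth up to the boundary and has finitely many branch points. We use the following notation.

\begin{center}\small
\begin{tabular}{ll}
\hline
$r=(x_1^2+x_2^2)^{1/2}$ & distance to the vertical axis\\
$N=Y_x\wedge Y_y/|Y_x\wedge Y_y|$ & unit normal; the mean curvature vector is $-2HN$\\
$T$, $\nu=N\wedge T$, $ds$ & unit tangent, inner conormal and arclength of $\Gamma$\\
$\ar(B)$ & area of the surface in the set $B$, with multiplicity\\
$\gamma$ & horizontal projection of $\Gamma_k$\\
$n$, $d\ell$ & outer unit normal and arclength of $\gamma$\\
$L_h$, $S$ & length and algebraic area of $\gamma$\\
$\mathcal C$ & the unit circle $\{r=1,\ x_3=0\}$\\
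$K_\eta$ & the half-cylinder $\{r\le1+\eta,\ x_3\ge-\eta\}$\\
\hline
\end{tabular}
\end{center}

Constants denoted by $C$ do not depend on $k$ or on the surface. For every $C^1$ vector field $X$,
\begin{equation}\label{eq:var}
\int\operatorname{div}_\Sigma X\,dA=\int2H\,N\cdot X\,dA-\int_\Gamma X\cdot\nu\,ds.
\end{equation}
Suppose that $|H|\le1$ and $p\in\Gamma=\Gamma_k$. Then $|(x-p)\cdot\nu|\le C|x-p|^2$ on $\Gamma_k$. Applying \eqref{eq:var} to
radial fields centered at $p$, we find that
\begin{equation}\label{eq:mono}
\varrho\longmapsto e^{2\varrho}\varrho^{-2}\ar(B_\varrho(p))+C\varrho\quad\text{is nondecreasing on }(0,\tfrac12].
\end{equation}

\subsection{Results from varifold theory}

We use Allard's compactness theorem for integral varifolds, the existence of stationary tangent cones, and the
constancy theorem \cite{Al72}. We also use the following four results. Here $\Theta$ denotes the two-dimensional density.

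\begin{enumerate}
\item[(V1)] \emph{Boundary regularity} \cite[\S4]{Al75}. For each $\sigma>0$ there are $\delta,c>0$ with the following property.
Suppose that $p\in\Gamma$, that $\Gamma\cap B_\varrho(p)$ is one arc, that $|H|$ and the curvature of $\Gamma$ are at most
$\delta/\varrho$, and that $\ar(B_\varrho(p))\le(\frac12+\delta)\pi\varrho^2$. Then in $B_{c\varrho}(p)$ the surface is a
$C^{1,1/2}$ half-disk of multiplicity one with boundary on $\Gamma$, and
$|N(x)-N(x')|\le\sigma(|x-x'|/\varrho)^{1/2}$ there.
\item[(V2)] \emph{The Li--Yau inequality} \cite[Appendix A]{KS}. If $W$ is an integral $2$-varifold in $\R^3$ of finite mass
with $\|\delta W\|\le2\|W\|$, then $\Theta(W,p)\le\|W\|(\R^3)/4\pi$ for all $p$.
\item[(V3)] \emph{Boundaries mod $2$} \cite[Theorem 3.3]{Wh}. Let integral varifolds $V_j$ converge to $V$ with locally bounded
first variation. If the boundaries $\partial[V_j]$ of the associated mod $2$ flat chains converge, then their limit is
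$\partial[V]$.
\item[(V4)] \emph{Geodesic nets} \cite{AA}. A stationary integral $2$-cone in $\R^3$ is the cone over a finite net of
great-circle arcs with integer multiplicities.
\end{enumerate}

\section{The projected boundary curve and the function $H$}\label{sec:curve}

\subsection{Area and length}

\begin{lemma}\label{lem:numbers}
For large $k$,
\begin{equation}\label{eq:numbers}
a_{\Gamma_k}H_k^2<\pi,\qquad L_h-2H_kS\le\frac\pi2\,\eps^2\Bigl(k^2+\frac32k\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The curve $\gamma$ has polar radius $R(\theta)=1+\eps\cos k\theta$. Hence
\[
S=\pi\Bigl(1+\frac{\eps^2}2\Bigr),\qquad
L_h\le\int_0^{2\pi}\Bigl(R+\frac{R'^2}{2R}\Bigr)d\theta\le2\pi+\frac{\pi k^2\eps^2}{2(1-\eps)}.
\]
This gives $L_h-2H_kS\le\frac\pi2\eps^2\bigl(k^2+\frac32k-2+o(1)\bigr)$, and the second inequality follows.

The Lipschitz disk $\varrho e^{i\theta}\mapsto(\varrho R(\theta)e^{i\theta},\ \eps\varrho^k\cos k\theta)$, $0\le\varrho\le1$,
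spans $\Gamma_k$. Its horizontal part is a homeomorphism with differential $I+O(k\eps)$. So the disk is a graph over the
interior of $\gamma$, and its height function has Dirichlet integral $\pi k\eps^2(1+O(k\eps))$. Using
$\sqrt{1+t}\le1+t/2$, we get
\[
a_{\Gamma_k}\le\pi+\frac\pi2(k+1)\eps^2+o(\eps^2),\qquad
a_{\Gamma_k}H_k^2\le\pi\Bigl(1-\frac{k-2}4\eps^2+o(\eps^2)\Bigr)<\pi.\qedhere
\]
\end{proof}

\subsection{The prescribed curvature}

Let $\eta>0$ be a small number, independent of $k$, which will be fixed in Section~\ref{sec:collar}. Choose smooth
functions $\chi,h\colon\R\to[0,1]$ such that
\begin{itemize}
\item $\chi=1$ on $(-\infty,1+\eta/2]$ and $\chi=0$ on $[1+\eta,\infty)$;
\item $h$ is nondecreasing, $h=0$ on $(-\infty,-\eta]$, $h>0$ on $(-\eta,\infty)$, and $h=1$ on $[-\eta/2,\infty)$.
\end{itemize}
Set
\begin{equation}\label{eq:defH}
H(x)=H_k\,\chi(r)\,h(x_3).
\end{equation}
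Then $H=H_k$ on $K_{\eta/2}$. We take $k$ so large that $\Gamma_k$ lies in the interior of $K_{\eta/2}$.

\begin{lemma}\label{lem:confine}
If $H$ is given by \eqref{eq:defH}, then every $H$-surface spanning $\Gamma_k$ lies in $K_\eta\cap\{x_3>-\eta\}$.
\end{lemma}

\begin{proof}
On the open set where $Y\notin K_\eta$, the map $Y$ is harmonic. The maximum principle, applied to $Y_1^2+Y_2^2$ and to
$-Y_3$, shows that this set is empty. The function $w=Y_3+\eta\ge0$ satisfies $|\Delta w|\le C|\nabla Y|^2w$, because $h$ is
Lipschitz and $h(-\eta)=0$. Since $w>0$ on $\partial\Sigma$, the strong maximum principle gives $w>0$ everywhere.
\end{proof}

\section{Boundary rigidity}\label{sec:rigidity}

\begin{proposition}[Quantitative Boundary Rigidity]\label{prop:rigidity}
Let $H$ be either the function \eqref{eq:defH} or the constant $H_k$. For large $k$, every $H$-surface spanning $\Gamma_k$
satisfies
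\begin{equation}\label{eq:rigidity}
\int_{\Gamma_k}|N-n|^2\,d\ell\le\pi\eps^2\Bigl(k^2+\frac32k\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
In the constant case put $\chi=h=1$. By Lemma~\ref{lem:confine}, $h(Y_3)>0$ on $\Sigma$. The third component of
\eqref{eq:H} gives
\[
\operatorname{div}\Bigl(\frac{\nabla Y_3}{h(Y_3)}\Bigr)
=-\frac{h'(Y_3)}{h(Y_3)^2}|\nabla Y_3|^2-2H_k\,\chi\,\det\nabla(Y_1,Y_2).
\]
The last term is the pull-back of an exact $2$-form on the horizontal plane. Since $\chi=1$ inside $\gamma$, Stokes'
theorem yields the exact area identity
\[
\int_\Sigma\chi\det\nabla(Y_1,Y_2)=S.
\]
Now integrate over $\Sigma$, using $h'\ge0$ and $h=1$ on $\Gamma_k$. We obtain
\[
\int_{\Gamma_k}\nu_3\,ds=2H_kS+\int_\Sigma\frac{h'}{h^2}|\nabla Y_3|^2\ge2H_kS.
\]
Next, $(T\wedge e_3)\,ds=n\,d\ell$, and therefore
\[
\nu_3\,ds=N\cdot(T\wedge e_3)\,ds=N\cdot n\,d\ell=\Bigl(1-\frac12|N-n|^2\Bigr)d\ell.
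\]
We arrive at the chain
\[
2H_kS\le\int_{\Gamma_k}\nu_3\,ds=L_h-\frac12\int_{\Gamma_k}|N-n|^2\,d\ell.
\]
Lemma~\ref{lem:numbers} completes the proof.
\end{proof}

\begin{remark}
For the unit circle and $H=1$ the chain is saturated and forces $N=n$, which is the boundary normal of the hemisphere.
For $\Gamma_k$, the estimate \eqref{eq:rigidity} implies $\|\nu-e_3\|_{L^2(\Gamma_k)}=O(k\eps)$.
\end{remark}

\section{Analysis on a boundary collar}\label{sec:collar}

\subsection{Density along the boundary}

\begin{lemma}\label{lem:density}
Given $\delta>0$ and $M<6\pi$, the following holds for all sufficiently small $\eta>0$. Let $k\ge1/\eta$, and let $Y$ be an
$H$-surface spanning $\Gamma_k$, with $|H|\le1$, that satisfies \eqref{eq:rigidity}. Assume that
\[
\text{\rm(a)}\ \ Y(\Sigma)\subset K_\eta\qquad\text{or}\qquad\text{\rm(b)}\ \ \ar(\R^3)\le M.
\]
Then $\ar(B_\varrho(p))\le(\frac12+\delta)\pi\varrho^2$ for all $p\in\Gamma_k$ and $0<\varrho\le\eta$.
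\end{lemma}

\begin{proof}
Otherwise there are $\eta_j\to0$, $k_j\to\infty$, surfaces $Y_j$, radii $\varrho_j\to0$ and points $p_j\to p\in\mathcal C$ for
which the conclusion fails. We may assume that the same alternative holds for every $j$.

\smallskip
\noindent\textbf{Step 1: a local area bound.}
Put $d=1/10$, and let $U$ be the $d/10$-neighborhood of $\mathcal C$. We claim that $\ar_j(U)\le C$. Only case (a) needs an
argument.

Let $D$ be the distance to the circle $\{r=1-d,\ x_3=d\}$, and let $Q=\{r>1-d,\ x_3<d\}$. Define $\Phi=G(D)$ on $Q$, where
$G(D)=(D-6d/5)_+^3$, and set $\Phi=0$ outside $Q$. On $\partial Q\cap K_{\eta_j}$ we have $D\le d+\eta_j<6d/5$. Hence $\Phi$ is
$C^2$ near $K_{\eta_j}$.

On $Q\cap K_{\eta_j}$ we have $D\le1/3$. Let $E_1=\nabla D$, and let $E_2$ be a unit vector orthogonal to $E_1$ in the meridian
plane. The Hessian of $D$ has eigenvalue $0$ along $E_1$, eigenvalue $1/D$ along $E_2$, and a nonnegative eigenvalue in the
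azimuthal direction. The tangential projections satisfy $|E_1^\top|^2+|E_2^\top|^2\ge1$, and $G''\ge G'/D$. Therefore
\[
\Delta_\Sigma\Phi\ge G''|E_1^\top|^2+\frac{G'}D|E_2^\top|^2-2G'\ge G'\Bigl(\frac1D-2\Bigr)\ge G'.
\]
The integral of the left side is a bounded boundary term. Moreover $U\subset Q$ and $D\ge13d/10$ on $U$, so $G'$ has a
positive lower bound there. This proves the claim.

\smallskip
\noindent\textbf{Step 2: removing the boundary.}
Along a subsequence the surfaces converge to an integral varifold $V$. The convergence holds in $U$ in case (a), and in
$\R^3$ in case (b). By \eqref{eq:rigidity}, $\nu_j\to e_3$ in $L^2$. Hence \eqref{eq:var} gives
\[
\Bigl|\delta V(X)+\int_{\mathcal C}X_3\,ds\Bigr|\le2\int|X|\,d\|V\|.
\]
The lower unit hemisphere $V_-$ has inner conormal $-e_3$ along $\mathcal C$. The boundary terms therefore cancel in
$W=V+V_-$, and $\|\delta W\|\le2\|W\|$. Let $Z$ be a tangent cone of $W$ at $p$. It is stationary and integral. We show that
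it is a plane of multiplicity one.

In case (a), $\spt W\subset\{r\le1\}$, so $\spt Z\subset\{x\cdot p\le0\}$. Test the stationarity of $Z$ with $\phi(|x|)p$, where
$\phi$ is a nonincreasing cutoff. Since $x$ is tangent to the cone, this gives
\[
\int\phi'(|x|)\,\frac{x\cdot p}{|x|}\,d\|Z\|=0.
\]
Thus $Z$ is supported in the plane $\{x\cdot p=0\}$, and by the constancy theorem its multiplicity is constant. In
$\{x_3<0\}$ we have $W=V_-$, so the multiplicity is one.

In case (b), $W$ has mass at most $M+2\pi<8\pi$. By (V2), $\Theta(W,p)<2$, and hence $Z$ has density less than $2$ at every
point. By (V3), $\partial[V]=[\mathcal C]$, so $\partial[W]=0$. A second application of (V3) gives $\partial[Z]=0$. Consider
the geodesic net provided by (V4). Its arcs have multiplicity one, and the number of arcs at each vertex is even and
less than four. So the net is a union of disjoint great circles, that is, a single great circle.

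\smallskip
\noindent\textbf{Step 3: conclusion.}
In both cases $\Theta(W,p)=1$, and so $\Theta(V,p)=\frac12$. Consequently, for each sufficiently small fixed $\varrho$, we have
$\ar_j(B_\varrho(p_j))\le(\frac12+\frac\delta2)\pi\varrho^2$ for large $j$. If $\varrho$ is small in terms of $\delta$, then
\eqref{eq:mono} gives $\ar_j(B_{\varrho_j}(p_j))\le(\frac12+\delta)\pi\varrho_j^2$. This is a contradiction.
\end{proof}

We now fix $\eta$. Take $\sigma=1/100$ in (V1), and let $\delta$ and $c$ be the resulting constants. Choose
$\eta\le\min\{\delta/2,1/100\}$ so that Lemma~\ref{lem:density} holds. For the rest of this section, $k$ is large and $Y$ is a
hypothetical surface of the kind excluded in part (i) or part (ii) of Theorem~\ref{thm:main}, with $H$ given by
\eqref{eq:defH} in part (i). By Lemma~\ref{lem:confine} and Proposition~\ref{prop:rigidity}, Lemma~\ref{lem:density}
applies to $Y$.

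\subsection{The collar as a graph}

Parametrize the unit sphere conformally by
\[
\omega(t,\theta)=(\sech t\cos\theta,\ \sech t\sin\theta,\ \tanh t).
\]
Then $\Gamma_k(\theta)=(1+f(\theta))\,\omega(\tau(\theta),\theta)$, where $f$ and $\tau$ are fixed smooth functions of
$\eps\cos k\theta$. They satisfy
\begin{equation}\label{eq:ftau}
f,\ \tau=\eps\cos k\theta+O(\eps^2),\qquad \|f\|_{C^j}+\|\tau\|_{C^j}\le Ck^{j-10}\quad(0\le j\le10).
\end{equation}

\begin{lemma}\label{lem:graph}
There is $t_0>0$, independent of $k$ and $Y$, such that a collar of the boundary of the surface is a radial graph
\[
(1+u)\,\omega,\qquad\tau(\theta)\le t\le2t_0.
\]
This graph has constant mean curvature $H_k$, the normal $N$ points away from the origin, and $\|u\|_{C^9}\le C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:density}, (V1) applies with $\varrho=\eta$ at every $p\in\Gamma_k$. So the surface in $B_{c\eta}(p)$ is a
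single sheet, on which $N$ oscillates by at most $2\sigma$. By \eqref{eq:rigidity}, for large $k$ this ball contains a
boundary point where $|N-n|\le\sigma$. Hence $|N-x/|x||\le1/10$ on the sheet, and $\nu$ is close to $e_3$.

The sheets are therefore radial graphs lying on the side $t\ge\tau$. They fit together into a graph over
$\{\tau\le t\le4t_0\}$ with a uniform $C^{1,1/2}$ bound. After decreasing $t_0$, this graph lies in $K_{\eta/2}$, where
$H=H_k$. Thus $u$ solves a uniformly elliptic quasilinear equation with smooth coefficients. Its boundary curve and
boundary values are bounded in $C^{10}$ by \eqref{eq:ftau}. Schauder estimates give the $C^9$ bound on the smaller collar.
\end{proof}

\subsection{The $k$-th Fourier coefficient of the normal}

\begin{proposition}\label{prop:mode}
As $k\to\infty$, uniformly in $Y$,
\[
\int_0^{2\pi}N_3(\Gamma_k(\theta))\cos k\theta\,d\theta=\pi\eps\bigl(k+1+o(1)\bigr).
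\]
\end{proposition}

\begin{proof}
Flatten the boundary by setting
\[
v(s,\theta)=u(s+\tau(\theta),\theta),\qquad0\le s\le t_0.
\]
Then $\|v\|_{C^9}\le C$ and $v(0,\cdot)=f$. Put $g=v_s(0,\cdot)$, which is the boundary value of $u_t$. We write
$|v|_2=|v|+|\nabla v|+|\nabla^2v|$.

\smallskip
\noindent\textbf{Step 1: the Cauchy data are small.}
Formula \eqref{eq:N3} gives $|g|\le C(|N_3|+|\tau|)$. Since $n_3=0$, the estimate \eqref{eq:rigidity} yields
$\|g\|_{L^2}\le Ck^{-9}$. Also $\|g\|_{H^8}\le C$. By interpolation,
\[
\|g\|_{C^j}\le C\|g\|_{H^{j+1}}\le C\,(k^{-9})^{(7-j)/8}\le Ck^{j-7}\qquad(0\le j\le7).
\]

\smallskip
\noindent\textbf{Step 2: $v$ is small near the boundary.}
Solve the mean curvature equation for $v_{ss}$ and differentiate repeatedly. For $j\le7$, each derivative of $v$ of order
$j$ at $s=0$ is then a smooth function of the following bounded quantities: $H_k-1$, the derivatives of $\tau$ and $f$ of
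order at most $j$, and the derivatives of $g$ of order at most $j-1$. This function vanishes when $H_k-1$ and the entries
coming from $f$ and $g$ vanish, because the unit sphere is a solution. Hence
\[
|\nabla^jv(0,\theta)|\le Ck^{j-8}\qquad(0\le j\le7).
\]
The derivatives of order eight are bounded. Taylor's formula in $s$ therefore gives
$|\nabla^iv|\le Ck^{i-8}(1+ks)^8$ for $i\le2$. In particular,
\begin{equation}\label{eq:small}
|v|_2\le Ck^{-6}(1+ks)^8.
\end{equation}

\smallskip
\noindent\textbf{Step 3: testing with a Jacobi field.}
Let $\mathcal L=\partial_s^2+\partial_\theta^2+2\sech^2s$. By \eqref{eq:graph}, \eqref{eq:ftau} and \eqref{eq:small},
\[
|\mathcal Lv|\le C\bigl(|v|_2^2+\|\tau\|_{C^2}|v|_2+|1-H_k|\bigr)\le Ck^{-12}(1+ks)^{16}.
\]
The function
\[
\psi(s,\theta)=(k+\tanh s)\,e^{-ks}\cos k\theta
\]
satisfies $\mathcal L\psi=0$; see Appendix~\ref{app}. At $s=0$ we have $\psi=k\cos k\theta$ and
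$\psi_s=(1-k^2)\cos k\theta$.

Multiply $\psi$ by a fixed cutoff that equals $1$ for $s\le t_0/2$ and vanishes near $s=t_0$, and apply Green's formula.
The terms containing derivatives of the cutoff are exponentially small in $k$. Since
$\int_0^\infty ke^{-ks}(1+ks)^{16}\,ds\le C$, we find
\[
-k\int_0^{2\pi}g\cos k\theta\,d\theta+(1-k^2)\int_0^{2\pi}f\cos k\theta\,d\theta=O(k^{-12}).
\]
By \eqref{eq:ftau}, this means
\[
-\int_0^{2\pi}g\cos k\theta\,d\theta=\pi\eps\Bigl(k-\frac1k\Bigr)+O(k^{-13}).
\]
Finally, \eqref{eq:N3} and Step 2 give $N_3=\tau-g+O(k^{-14})$ on the boundary, and
$\int_0^{2\pi}\tau\cos k\theta\,d\theta=\pi\eps+O(\eps^2)$. Since $\eps=k^{-10}$, the proposition follows.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The inequality $a_{\Gamma_k}H_k^2<\pi$ is part of Lemma~\ref{lem:numbers}. Let $H$ be the function \eqref{eq:defH}, with
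$\eta$ as fixed in Section~\ref{sec:collar}. Suppose that, for arbitrarily large $k$, there is a surface violating (i) or
(ii). We have $n_3=0$ and $d\ell\ge(1-\eps)\,d\theta$. The Cauchy--Schwarz inequality and Proposition~\ref{prop:mode} give
\[
\int_{\Gamma_k}|N-n|^2\,d\ell
\ge\frac{1-\eps}\pi\Bigl(\int_0^{2\pi}N_3\cos k\theta\,d\theta\Bigr)^2
=\pi\eps^2\bigl(k^2+2k+o(k)\bigr).
\]
For large $k$ this contradicts Proposition~\ref{prop:rigidity}. Hence (i) and (ii) hold. Since $\sup H=H_k$, part (i) gives
$c_*\le a_{\Gamma_k}H_k^2<\pi$. \qed

\subsection{Proof of Theorem~\ref{thm:length}}

Optimality follows from Heinz's example \cite{He69}, and the case $H=0$ is the classical Plateau problem. After scaling,
and reversing the orientation if necessary, we may assume that $H=1$ and $L\le2\pi$.

Let $\mathcal A$ be the class of $W^{1,2}$ maps on the disk whose traces are continuous, weakly monotone, oriented
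parametrizations of $\Gamma$. Put
\[
\mathcal D(Y)=\frac12\int|\nabla Y|^2,\qquad \mathcal V(Y)=\frac13\int Y\cdot(Y_x\wedge Y_y),\qquad
\mathcal E=\mathcal D-2\mathcal V.
\]
We use the following standard facts from \cite{We} and \cite[Chapter III]{Str88}.
\begin{itemize}
\item $\mathcal V$ extends to $\mathcal A$ and to $W^{1,2}_0$. It is $C^1$ under $W_0^{1,2}$ variations and invariant under
oriented reparametrization. For $\varphi\in W_0^{1,2}$ one has $36\pi\mathcal V(\varphi)^2\le\mathcal D(\varphi)^3$.
\item Let $(Y_j)\subset\mathcal A$ have bounded $\mathcal D$ and satisfy a three-point condition. Then a subsequence converges
weakly to some $Y\in\mathcal A$. If $\varphi_j$ is the $W_0^{1,2}$-component of $Y_j-Y$, then
\[
\mathcal D(Y_j)\ge\mathcal D(Y)+\mathcal D(\varphi_j)+o(1),\qquad
\mathcal V(Y_j)=\mathcal V(Y)+\mathcal V(\varphi_j)+o(1).
\]
\item Weak solutions in $\mathcal A$ of \eqref{eq:H} with constant $H$ are continuous on the closed disk and smooth inside.
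\end{itemize}

We minimize $\mathcal E$ over $\{Y\in\mathcal A:\mathcal D(Y)\le2\pi\}$. This set is nonempty because
$a_\Gamma\le L^2/4\pi\le\pi$. Along a minimizing sequence $\mathcal D(\varphi_j)\le2\pi+o(1)$, so
$2|\mathcal V(\varphi_j)|\le\mathcal D(\varphi_j)$ for large $j$. Hence a minimizer $Y$ exists. No reparametrization can lower
$\mathcal D(Y)$, so $Y$ is weakly conformal.

If $\mathcal D(Y)<2\pi$, then $Y$ solves \eqref{eq:H}. Suppose that $\mathcal D(Y)=2\pi$. Then $Y$ is not harmonic, since a
minimal disk spanning $\Gamma$ has area at most $L^2/4\pi$. The Lagrange multiplier rule gives
\[
-(1+\mu)\Delta Y=2Y_x\wedge Y_y\qquad\text{for some }\mu\ge0.
\]
So $Y$ is a disk of area $A=2\pi$ with constant mean curvature $H'=1/(1+\mu)$. Its Gauss curvature is at most $H'^2$, and
branch points contribute only negative curvature. Bol's inequality \cite{BdC} gives
\[
4\pi^2\ge L^2\ge A\,(4\pi-H'^2A)=4\pi^2(2-H'^2).
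\]
Thus $H'=1$, and again $Y$ solves \eqref{eq:H}. \qed

\section{Further remarks}\label{sec:further}

The following formal computation, which is not used above, explains the choice of curve. Displace the unit circle by
$\alpha\cos k\theta$ radially and by $\beta\cos k\theta$ vertically. Let $H_{\max}$ be the largest constant mean curvature of
a solution near the upper hemisphere. To second order,
\[
a_\Gamma H_{\max}^2-\pi\approx\frac\pi2\Bigl[(1-k^{-2})\alpha^2-2(k-k^{-1})\alpha\beta+(k-1)\beta^2\Bigr].
\]
For every $k\ge2$ this form is positive when $\alpha=0$ or $\beta=0$, but it is indefinite. Purely planar or purely
vertical perturbations therefore support the conjecture at this order, and only mixed ones reveal its failure.

Two questions remain open. The first is the value of $c_*$. We now know that $2\pi/3\le c_*<\pi$, but our upper bound is
not explicit. The second is whether, for constant $H$, the condition $a_\Gamma H^2\le\pi$ always yields some solution when
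unstable surfaces of arbitrarily large area are allowed. Our argument does not decide this, because additional sheets
could then reach the boundary collar. By Theorem~\ref{thm:main}(ii), such solutions cannot in general be found in the
Wente--Steffen class.

\appendix
\section{Radial graphs and the Jacobi field}\label{app}

Let $\bar\nabla$ and $\bar\Delta=\cosh^2t\,(\partial_t^2+\partial_\theta^2)$ be the gradient and the Laplacian of the unit
sphere. The outward normal of the graph $(1+u)\omega$ is proportional to $\omega-\bar\nabla u/(1+u)$. Since
$\bar\nabla u\cdot e_3=u_t$, we have
\begin{equation}\label{eq:N3}
N_3=\Bigl(\tanh t-\frac{u_t}{1+u}\Bigr)\Bigl(1+\frac{|\bar\nabla u|^2}{(1+u)^2}\Bigr)^{-1/2}.
\end{equation}
The mean curvature is a smooth function of the $2$-jet of $u$, with expansion $2H=2-\bar\Delta u-2u+O(|u|_2^2)$. A graph
of constant mean curvature $H_k$ therefore satisfies
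\begin{equation}\label{eq:graph}
u_{tt}+u_{\theta\theta}+2u\sech^2t=2(1-H_k)\sech^2t+O(|u|_2^2).
\end{equation}

For $y(s)=(k+\tanh s)e^{-ks}$, differentiation gives
\[
y'=\bigl(\sech^2s-k(k+\tanh s)\bigr)e^{-ks},\qquad y''=(k^2-2\sech^2s)\,y.
\]
Hence $\mathcal L(y\cos k\theta)=0$, $y(0)=k$, and $y'(0)=1-k^2$.

\end{document}
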